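\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Odr}{\mathcal{O}^{d,r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\T}{^{\top}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Wasserstein Robust Principal Component Analysis\\ Is Solvable in Polynomial Time for Every Quadratic Transport Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
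\maketitle

\begin{abstract}
We study distributionally robust principal component analysis (PCA) over a type-$2$ Wasserstein ball. For the Euclidean transport cost, this model returns the nominal principal subspace. For a general quadratic cost it does not, but no method for solving it was known, and it has been replaced by a surrogate. We solve it exactly. The min-max problem is equivalent to minimizing an explicit function of one real variable, and its optimal subspaces come from a generalized eigenvalue problem. Although this function is nonconvex, we compute an $\epsilon$-global minimizer from $O(d^2\log^2(d/\epsilon))$ eigenvalue problems of size $d$, and in polynomial time in the bit model, for every target dimension. We also show that the quadratic structure is essential. Unless $\mathrm P=\mathrm{NP}$, there is no fully polynomial-time approximation scheme for any $\ell_q$ ground norm with $q\ne2$, or for a sum of squared block norms that are not induced by an inner product. The same hardness holds for the surrogate that was introduced to avoid the exact problem.
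\end{abstract}

\section{Introduction}

Suppose that a random vector $\xi\in\R^d$ is known only through a nominal distribution $\bP_\circ$ with covariance matrix $\Sigma$. Our subject is the global solution of the distributionally robust optimization (DRO) model of principal component analysis (PCA),
\begin{equation}\label{opt:minmax}\tag{$\mathrm{P_{mM}}$}
\varphi_*:=\min_{X\in\Odr}\varphi(X),\qquad
\varphi(X):=\sup_{\bP:\ \mathbb W_2(\bP,\bP_\circ)\le\rho}\E_{\bP}\norm{(I-XX\T)(\xi-\E_{\bP}\xi)}_2^2 .
\end{equation}
Here $\Odr=\{X\in\R^{d\times r}\mid X\T X=I\}$ is the Stiefel manifold, $1\le r<d$, and $\rho>0$. The distance $\mathbb W_2$ depends on a choice of norm, which expresses how plausible each perturbation of the data is.

\begin{definition}
Given a ground norm $\norm{\cdot}$ on $\R^d$, the type-$2$ Wasserstein distance $\mathbb W_2(\bP,\bP_\circ)$ is the minimum of $(\E\norm{\xi-\xi_\circ}^2)^{1/2}$ over all couplings of $\xi\sim\bP$ and $\xi_\circ\sim\bP_\circ$. The transport cost is called quadratic if $\norm{v}^2=v\T W^{-1}v$ for a positive definite matrix $W$.
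\end{definition}

Wang, Liu and Chen \cite{WLC} analyzed this model, with an optional regularizer, for $W=I$. They proved that $\varphi(X)^{1/2}=(\tr((I-XX\T)\Sigma))^{1/2}+\rho$. In particular, the minimizers of \eqref{opt:minmax} are then those of ordinary PCA, so robustness alone does not move the subspace.

Xu, Wood and Yang \cite{XWY} showed that a general $W$ removes this degeneracy, and they developed a statistical theory for it. They derived a dual formula for $\varphi(X)$ at a fixed $X$. For the minimization over $X$, they replaced $\varphi^{1/2}$ by the upper bound
\begin{equation}\label{eq:surrogate}
\mathcal J(X):=\bigl(\tr(Q\Sigma)\bigr)^{1/2}+\rho\,\bigl(\lambda_{\max}(QWQ)\bigr)^{1/2},\qquad Q=I-XX\T .
\end{equation}
Luo, Wang and Liu \cite{LWL} note that this surrogate is handled by a heuristic search, and they describe the exact problem as lacking a usable reformulation. They turn to the type-$\infty$ distance, for which they obtain convergence to stationary points. It has thus remained open whether a Wasserstein model of PCA can differ from the nominal one and still be solved to global optimality. General theory offers no help, since even quadratic optimization over subspaces is NP-hard \cite{LLY}.

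We show that \eqref{opt:minmax} is such a model for every quadratic cost. Let $w_1\ge\dots\ge w_d$ be the eigenvalues of $W$. For $\Sigma\succ0$, let $\gamma_1(\lambda)\ge\dots\ge\gamma_d(\lambda)$ be the eigenvalues of $\Sigma^{-1}(\lambda I-W)$. Then \eqref{opt:minmax} is equivalent to
\begin{equation}\label{opt:scalar}\tag{$\mathrm{P_{m}}$}
\min_{\lambda>w_{r+1}}\ f(\lambda):=\lambda\Bigl(\rho^2+\sum_{i=1}^{d-r}\frac1{\gamma_i(\lambda)}\Bigr).
\end{equation}
Both the supremum over distributions and the manifold have disappeared. Our contributions are the following.

\smallskip
\noindent$\bullet$ We prove this equivalence and describe all optimal subspaces (Theorem \ref{thm:exact}). They differ from the nominal subspace unless the latter is invariant under $W$.

\smallskip
\noindent$\bullet$ We give two algorithms with global guarantees. The first reaches relative error $\epsilon$ after $O(\epsilon^{-1}\log(2w_1/w_{r+1}))$ eigenvalue problems, whatever the dimension. The second needs $O(d^2\log^2(d/\epsilon))$ eigenvalue problems for normalized data, whatever the eigengaps. As a result, \eqref{opt:minmax} is solvable in time polynomial in the input length and $\log(1/\epsilon)$, including for singular $\Sigma$ (Theorem \ref{thm:poly}).

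\smallskip
\noindent$\bullet$ We prove that, among $\ell_q$ norms and among sums of squared block norms, only the quadratic costs are tractable unless $\mathrm P=\mathrm{NP}$ (Theorems \ref{thm:lq} and \ref{thm:block}). We also prove that the surrogate \eqref{eq:surrogate} is NP-hard to minimize (Theorem \ref{thm:surrogate}), although the exact objective is not.

\smallskip
Several ingredients are classical. Duality for worst-case quadratic losses appears in \cite{EL,KENS,XWY}, and trace minimization for indefinite pencils in \cite{KV}. A reduction to a nonconvex scalar problem is used for regularized total least squares in \cite{BB}, and global optimization of eigenvalue functions is studied in \cite{MYK}. Our first algorithm is a one-sided version of the covering method of Piyavskii and Shubert \cite{Shubert}. The second uses the idea of refining a mesh toward complex singularities \cite{Yomdin}.

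Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:model} derives \eqref{opt:scalar}. The algorithms are presented in Section \ref{sec:alg} and analyzed in Section \ref{sec:conv}. Section \ref{sec:hard} contains the hardness results, and Section \ref{sec:end} closes the paper.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notations}

Throughout, $m:=d-r$. For $X\in\Odr$, we write $Q=I-XX\T=UU\T$, where $U\in\R^{d\times m}$ has orthonormal columns. The range of $U$ is the \emph{residual space} of $X$. The spectral and Frobenius norms of a matrix are $\norm{\cdot}_2$ and $\norm{\cdot}_{\mathrm F}$, and $\one$ is the all-ones vector. We denote by $\sigma$ the sum of the $m$ smallest eigenvalues of $\Sigma$, which is the optimal value of nominal PCA. After a translation, $\bP_\circ$ has mean zero. The cost is quadratic in Sections \ref{sec:model}--\ref{sec:conv}.

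\subsection{Symmetric Pencils}

For symmetric $B$ and $\Sigma\succ0$, the eigenvalues and eigenvectors of the pencil $(B,\Sigma)$ are those of $\Sigma^{-1}B$. The following facts are the theorems of Weyl, Sylvester, Poincar\'e and Ky Fan, applied to $\Sigma^{-1/2}B\Sigma^{-1/2}$.

\begin{lemma}[\cite{HJ}]\label{le:pencil}
The eigenvalues $\gamma_1\ge\dots\ge\gamma_d$ of $(B,\Sigma)$ are real and are nondecreasing in $B$ for the semidefinite order. As many of them are positive as for $B$. If $U\in\R^{d\times m}$ has rank $m$, then the eigenvalues $\beta_1\ge\dots\ge\beta_m$ of $(U\T BU,U\T\Sigma U)$ satisfy $\beta_i\le\gamma_i$. Equality holds for all $i$ if and only if the range of $U$ is spanned by eigenvectors for $\gamma_1,\dots,\gamma_m$.
\end{lemma}

\subsection{Computational Model}

Running times are counted in bit operations on rational input. A fully polynomial-time approximation scheme (FPTAS) for a minimization problem returns its optimal value within a factor $1+\epsilon$, in time polynomial in the input length and $1/\epsilon$.

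We use the following standard facts about a univariate polynomial with rational coefficients \cite{BPR,Pan}. Its complex roots can be approximated to $b$ bits in time polynomial in $b$ and the input length. Its real roots can be counted with multiplicity, ordered, and compared with rationals in polynomial time. The sign of a second rational polynomial at a real root can be found in polynomial time, and if that value is nonzero, then its modulus is at least $2^{-\mathrm{poly}}$.

\section{Model Analysis}\label{sec:model}

\subsection{Dual Representation}

We start with the inner problem. The next formula is essentially known \cite{KENS,XWY}. We include a short proof, which also accounts for the centering in \eqref{opt:minmax}.

\begin{lemma}\label{le:dual}
Let $\Sigma\succeq0$, $H=U\T WU$ and $h=\lambda_{\max}(H)$. Then
\[
\varphi(X)=\inf_{\lambda>h}\psi(\lambda,U),\qquad
\psi(\lambda,U):=\lambda\rho^2+\lambda\tr\bigl((\lambda I-H)^{-1}U\T\Sigma U\bigr).
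\]
\end{lemma}

\begin{proof}
The ball consists of the laws of $\xi=\xi_\circ+W^{1/2}\zeta$ with $\E\norm{\zeta}_2^2\le\rho^2$. Put $a=U\T\xi_\circ$ and $J=U\T W^{1/2}$, so that $U\T\xi=a+J\zeta$ and $JJ\T=H$. For $\lambda>h$, maximizing a concave quadratic in $\zeta$ gives
\begin{equation}\label{eq:pointwise}
\norm{a+J\zeta}_2^2-\lambda\norm{\zeta}_2^2\le\lambda\,a\T(\lambda I-H)^{-1}a,
\end{equation}
with equality at $\zeta_\lambda=J\T(\lambda I-H)^{-1}a$. Centering does not increase a second moment, so taking expectations yields $\varphi(X)\le\psi(\lambda,U)$.

For the converse, write $\psi(\lambda)=\psi(\lambda,U)$. Differentiation shows that
\[
\psi'(\lambda)=\rho^2-\tr\bigl(H(\lambda I-H)^{-2}U\T\Sigma U\bigr)=\rho^2-\E\norm{\zeta_\lambda}_2^2 .
\]
Suppose that $\psi'(\lambda)\ge0$. Let $e$ be a unit vector with $\norm{Je}_2^2=h$, let $\varsigma$ be an independent uniform sign, and take $\zeta=\zeta_\lambda+\psi'(\lambda)^{1/2}\varsigma e$. Then $\E\zeta=0$ and $\E\norm{\zeta}_2^2=\rho^2$. The equality case of \eqref{eq:pointwise} gives
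\[
\varphi(X)\ge\E\norm{a+J\zeta}_2^2=\psi(\lambda)-(\lambda-h)\psi'(\lambda).
\]
If $\psi'$ has a zero, we choose $\lambda$ to be that zero. Otherwise $0<\psi'\le\rho^2$ on $(h,\infty)$, because $\psi'\to\rho^2$ at infinity, and we let $\lambda\downarrow h$. In both cases $\varphi(X)\ge\inf\psi$.
\end{proof}

Thus $\varphi$ depends on $\bP_\circ$ only through $\Sigma$. The following estimates allow us to remove singularity of $\Sigma$ and to round a solution.

\begin{corollary}\label{co:stable}
Suppose that $\rho=1$ and $W\preceq I$. For $\delta\in(0,1]$, let $\varphi_\delta$ be the objective with $\Sigma+\delta I$ in place of $\Sigma$. Then, for all $X,Y\in\Odr$,
\[
\varphi(X)\le\varphi_\delta(X)\le\varphi(X)+3d\sqrt\delta,\qquad
\bigl|\varphi(X)^{1/2}-\varphi(Y)^{1/2}\bigr|\le\bigl(1+\sqrt{\tr\Sigma}\bigr)\norm{XX\T-YY\T}_2 .
\]
\end{corollary}

\begin{proof}
The first inequality holds because $\psi$ is monotone in $\Sigma$. For $\lambda>h$ and $\lambda'=\lambda+\sqrt\delta$, the matrix $\lambda'(\lambda'I-H)^{-1}=I+H(\lambda'I-H)^{-1}$ is bounded above by both $\lambda(\lambda I-H)^{-1}$ and $(1+\delta^{-1/2})I$. Hence $\varphi_\delta(X)\le\psi(\lambda,U)+\sqrt\delta+m(\delta+\sqrt\delta)$, which proves the second. The third follows from the triangle inequality in $L^2$, since $(\E\norm{\xi-\E\xi}_2^2)^{1/2}\le1+\sqrt{\tr\Sigma}$ on the whole ball.
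\end{proof}

\subsection{Equivalent Reformulation}

The expression in Lemma \ref{le:dual} is not a function of finitely many traces $\tr(QA_j)$ in any evident way. However, the constraint $U\T U=I$ lets us write
\begin{equation}\label{eq:key}
\lambda I-U\T WU=U\T(\lambda I-W)U .
\end{equation}
For fixed $\lambda$, this turns $\psi(\lambda,\cdot)$ into a generalized Rayleigh quotient, with a denominator matrix $\lambda I-W$ that may be indefinite.

For $\Sigma\succ0$ and $\lambda>w_{r+1}$, choose $m$ linearly independent eigenvectors of the pencil $(\lambda I-W,\Sigma)$ for $\gamma_1(\lambda),\dots,\gamma_m(\lambda)$. We denote by $X(\lambda)$ any matrix in $\Odr$ whose columns are orthogonal to these vectors.

\begin{theorem}\label{thm:exact}
Let $\Sigma\succ0$ and $W\succ0$. Then $\varphi(X(\lambda))\le f(\lambda)$ for all $\lambda>w_{r+1}$, and
\[
\varphi_*=\min_{\lambda>w_{r+1}}f(\lambda).
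\]
The global minimizers of \eqref{opt:minmax} are exactly the matrices $X(\lambda_*)$, where $\lambda_*$ is a global minimizer of $f$.
\end{theorem}

\begin{proof}
By \eqref{eq:key}, the condition $\lambda>h$ says that $U\T(\lambda I-W)U\succ0$. In that case
\[
\psi(\lambda,U)=\lambda\Bigl(\rho^2+\sum_{i=1}^m\frac1{\beta_i}\Bigr),
\]
where $\beta_1\ge\dots\ge\beta_m>0$ are the eigenvalues of $(U\T(\lambda I-W)U,\,U\T\Sigma U)$. By Lemma \ref{le:pencil}, such a $U$ exists if and only if $\gamma_m(\lambda)>0$, that is, $\lambda>w_{r+1}$. The same lemma gives $\psi(\lambda,U)\ge f(\lambda)$, with equality precisely when $U$ spans the residual space of some $X(\lambda)$. Lemma \ref{le:dual} now shows that $\varphi(X(\lambda))\le f(\lambda)$ and that $\varphi(X)\ge\inf f$ for every $X$.

The function $f$ is continuous. It tends to infinity as $\lambda\to\infty$, and also as $\lambda\downarrow w_{r+1}$, because then $\gamma_m(\lambda)\downarrow0$. So it has a minimizer $\lambda_*$, we have $\varphi_*=f(\lambda_*)$, and each $X(\lambda_*)$ is optimal.

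Conversely, let $X$ be optimal. Since $U\T\Sigma U\succ0$ and $h>0$, the function $\psi(\cdot,U)$ tends to infinity at both ends of $(h,\infty)$. It therefore attains its infimum at some $\lambda$, and $\varphi_*=\psi(\lambda,U)\ge f(\lambda)\ge\varphi_*$. Equality holds throughout, so $\lambda$ minimizes $f$ and $X$ has the form $X(\lambda)$.
\end{proof}

For $W=I$ we get $f(\lambda)=\lambda\rho^2+\lambda\sigma/(\lambda-1)$. Its minimum is $(\sqrt\sigma+\rho)^2$, in agreement with \cite{WLC}. That case is exceptional in the following sense.

\begin{corollary}
Let $\Sigma\succ0$. If a solution of nominal PCA also solves \eqref{opt:minmax}, then its range is invariant under $W$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:exact}, its residual space $\mathcal S$ satisfies $(\lambda_*I-W)\mathcal S=\Sigma\mathcal S$. For a nominal solution $\Sigma\mathcal S=\mathcal S$, so $W\mathcal S\subseteq\mathcal S$. Since $W$ is symmetric, $\mathcal S^\perp$ is invariant too.
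\end{proof}

A global method is needed. Take $d=2$, $r=1$, $\rho=1$, $\Sigma=\Diag(1,0)$ and $W=\Diag(1,a^2)$ with $a>2$. For a unit residual vector $u$, Lemma \ref{le:dual} gives $\varphi^{1/2}=|u_1|+(u_1^2+a^2u_2^2)^{1/2}$. The nominal solution $u=(0,1)$ is a strict local minimizer with value $a$, while $u=(1,0)$ has value $2$. Local descent from nominal PCA can thus be worse than the optimum by an arbitrary factor.

We next record the properties of $f$ that both algorithms use.

\begin{lemma}\label{le:f}
Let $\Sigma\succ0$. For $w_{r+1}<\lambda\le\lambda'$, we have
\begin{equation}\label{eq:onesided}
f(\lambda')\le f(\lambda)+\rho^2(\lambda'-\lambda).
\end{equation}
Moreover, $\rho^2w_{r+1}+\sigma\le\varphi_*\le2(\rho^2w_1+\sigma)$, and every minimizer of $f$ satisfies $\rho^2\lambda_*\le\varphi_*$.
\end{lemma}

\begin{proof}
The numbers $\gamma_i(\lambda)/\lambda$ are the eigenvalues of $(I-W/\lambda,\Sigma)$, so they are nondecreasing in $\lambda$. Hence $g(\lambda):=f(\lambda)-\rho^2\lambda=\sum_{i\le m}\lambda/\gamma_i(\lambda)$ is nonincreasing, which is \eqref{eq:onesided}. From $I-W/\lambda\preceq I$ we get $g\ge\sigma$. From $I-W/(2w_1)\succeq I/2$ we get $g(2w_1)\le2\sigma$. These bounds give the remaining claims.
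\end{proof}

\section{Algorithm Design}\label{sec:alg}

In this section $\Sigma\succ0$. One evaluation of $f$ costs one symmetric generalized eigenvalue problem of size $d$.

\subsection{A Sweep with an Optimality Certificate}

By \eqref{eq:onesided}, one value of $f$ gives a lower bound on $f$ everywhere to its left. Algorithm \ref{alg:sweep} moves leftward and skips the points at which this bound rules out a relative improvement of $\epsilon$.

\begin{algorithm2e}[ht]
\caption{Spectral sweep.}\label{alg:sweep}
\KwIn{$\Sigma\succ0$, $W\succ0$, $\rho>0$ and $\epsilon\in(0,1)$.}
Set $\lambda_0=2w_1+2\sigma/\rho^2$, $F_{-1}=\infty$ and $k=0$.

\While{$\lambda_k>w_{r+1}$}{
Set $F_k=\min\{F_{k-1},f(\lambda_k)\}$.

Set $\lambda_{k+1}=\lambda_k-\bigl(f(\lambda_k)-(1-\epsilon)F_k\bigr)/\rho^2$, and increase $k$ by one.
}
\KwOut{$F=f(\hat\lambda)$ and $X(\hat\lambda)$, where $\hat\lambda$ is the best point evaluated.}
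\end{algorithm2e}

\subsection{Analytic Structure}

To replace $1/\epsilon$ by a power of $\log(1/\epsilon)$, we need more information. The obvious route is to solve $f'=0$ algebraically, but a sum of $m$ out of $d$ eigenvalues can have algebraic degree $\binom dm$. We use instead that $f$ has few complex singularities, however large its degree is.

For $z\in\mathbb C$, define
\[
T(z)=\Sigma^{-1}(zI-W),\qquad D_k(z)=\det\bigl[\tr T(z)^{i+j}\bigr]_{i,j=0}^{k-1}.
\]
The polynomial $D_k$ has degree at most $k(k-1)$, and $D_1=d$. Let $\bar k$ be the largest $k\le d$ with $D_k\not\equiv0$, and let
\[
Z:=\{z\in\mathbb C\mid D_{\bar k}(z)\det(zI-W)=0\}.
\]
The set $Z$ has at most $d^2$ elements.

\begin{lemma}\label{le:analytic}
Suppose that $c>w_{r+1}$, $\ell>0$ and $\dist(c,Z)>5\ell$. Then $f$ extends holomorphically to the disc $|z-c|<5\ell$, and
\[
|f(z)|\le|z|\bigl(\rho^2+d\norm{\Sigma}_2/\ell\bigr)\quad\text{whenever }|z-c|\le4\ell .
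\]
\end{lemma}

\begin{proof}
Suppose that $T(z)$ has $s$ distinct eigenvalues $x_1,\dots,x_s$, with algebraic multiplicities $n_1,\dots,n_s$. The matrix defining $D_k(z)$ equals $V\T\Diag(n_1,\dots,n_s)V$, where $V=[x_a^j]$ is an $s\times k$ Vandermonde matrix. So $D_k(z)=0$ for $k>s$, and $D_s(z)\ne0$. It follows that $T(z)$ has at most $\bar k$ distinct eigenvalues for every $z$, and exactly $\bar k$ on the disc.

Consequently, no eigenvalue splits near a point of the disc. Each one is locally equal to $\tr(TP_a)/n_a$, where $P_a$ is its Riesz projector, and so it is holomorphic. The disc is simply connected. Hence the distinct eigenvalues form $\bar k$ holomorphic functions on it, which have constant multiplicities and never meet.

The real diameter of the disc lies to the right of $w_{r+1}$, since $w_{r+1}\in Z$. On it, these functions are real and keep their order. Thus every $\gamma_i$ is the restriction of one of them. None of them vanishes on the disc, because $\det(zI-W)\ne0$ there. This gives the extension of $f$.

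Finally, $1/\gamma_i(z)$ is an eigenvalue of $(zI-W)^{-1}\Sigma$. For $|z-c|\le4\ell$, the point $z$ is at distance at least $\ell$ from the spectrum of the symmetric matrix $W$. Therefore $|1/\gamma_i(z)|\le\norm{\Sigma}_2/\ell$.
\end{proof}

\subsection{Algorithm Development}

Replacing $(W,\rho)$ by $(\rho^2W,1)$ leaves the Wasserstein ball unchanged. Dividing $\Sigma$ and $W$ by the same constant divides $\varphi$ by that constant. We may therefore assume that
\begin{equation}\label{eq:normal}
\rho=1,\qquad 0\prec\Sigma\preceq I,\qquad 0\prec W\preceq I .
\end{equation}
Lemma \ref{le:f} then gives $\lambda_*\le4d$. Algorithm \ref{alg:interp} refines a partition toward $Z$. Away from $Z$ it replaces $f$ by a polynomial of logarithmic degree, and close to $Z$ it relies on \eqref{eq:onesided}.

\begin{algorithm2e}[ht]
\caption{Spectral interpolation.}\label{alg:interp}
\KwIn{Data satisfying \eqref{eq:normal}, and $\epsilon\in(0,1)$.}
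Choose powers of two $\ell_0\in(\epsilon/8,\epsilon/4]$ and $R\in[4d,8d)$. Set $n=\lceil\log_{3/2}(128d(1+d/\ell_0)/\epsilon)\rceil$.

Compute a set $\tilde Z$ of at most $d^2$ points such that every point of $Z$ is within $\ell_0$ of $\tilde Z$.

Call an interval $[c-\ell,c+\ell]$ \emph{regular} if $\dist(c,\tilde Z)>6\ell$. Starting from $[0,R]$, bisect every interval that is not regular and has $\ell>\ell_0$.

\For{each final interval whose right endpoint exceeds $w_{r+1}$}{
\eIf{the interval is regular}{
Interpolate $f$ at $n$ equally spaced points of the interval. Take as a candidate a minimizer of the interpolant over the interval.
}{
Take the right endpoint as a candidate.
}
}
\KwOut{$F=f(\hat\lambda)$ and $X(\hat\lambda)$, where $\hat\lambda$ is the candidate with the smallest value of $f$.}
\end{algorithm2e}

\section{Convergence Analysis}\label{sec:conv}

We first count evaluations of $f$ in exact arithmetic, and then pass to the bit model.

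\subsection{Global Convergence and Iteration Complexity}

\begin{theorem}\label{thm:sweep}
Algorithm \ref{alg:sweep} evaluates $f$ at most $2+\epsilon^{-1}\bigl(1+\ln(2w_1/w_{r+1})\bigr)$ times. Its output satisfies
\[
(1-\epsilon)F\le\varphi_*\le\varphi(X(\hat\lambda))\le F .
\]
\end{theorem}

\begin{proof}
Since $F_k\le f(\lambda_k)$, each step satisfies
\[
\rho^2(\lambda_k-\lambda_{k+1})\ge\epsilon f(\lambda_k)\ge\epsilon\max\{\rho^2\lambda_k,\varphi_*\}.
\]
So at most $1+\epsilon^{-1}\ln(\rho^2\lambda_0/\varphi_*)$ evaluated points have $\rho^2\lambda_k>\varphi_*$, and at most $1+\epsilon^{-1}$ have $\rho^2\lambda_k\le\varphi_*$. By Lemma \ref{le:f}, $\rho^2\lambda_0/\varphi_*\le2w_1/w_{r+1}$. This proves the count.

The same lemma gives $\lambda_*\le\lambda_0$. Hence $\lambda_{k+1}<\lambda_*\le\lambda_k$ for some evaluated $\lambda_k$. By \eqref{eq:onesided},
\[
\varphi_*=f(\lambda_*)\ge f(\lambda_k)-\rho^2(\lambda_k-\lambda_{k+1})=(1-\epsilon)F_k\ge(1-\epsilon)F .
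\]
The other inequalities follow from Theorem \ref{thm:exact}.
\end{proof}

\begin{theorem}\label{thm:interp}
Under \eqref{eq:normal}, Algorithm \ref{alg:interp} evaluates $f$ at $O(d^2\log^2(2d/\epsilon))$ points, with an absolute constant in the bound. Its output satisfies
\[
\varphi_*\le\varphi(X(\hat\lambda))\le F\le\varphi_*+\epsilon/2 .
\]
\end{theorem}

\begin{proof}
The centers of the intervals of half-length $\ell$ are at least $2\ell$ apart. So each point of $\tilde Z$ prevents at most seven of them from being regular. There are $O(\log(2d/\epsilon))$ possible values of $\ell$. The algorithm thus produces $O(d^2\log(2d/\epsilon))$ intervals, and it uses at most $n+1=O(\log(2d/\epsilon))$ evaluations on each.

Consider a regular interval that the algorithm processes. Since $\ell\ge\ell_0$, we have $\dist(c,Z)>5\ell$. In particular, the interval lies to the right of $w_{r+1}$, and Lemma \ref{le:analytic} applies. On the circle $|z-c|=4\ell$ we have $|z|\le3R\le24d$, and so $|f(z)|\le24d(1+d/\ell_0)$. Let $x_1,\dots,x_n$ be the nodes and let $\pi$ be the interpolant. For $x$ in the interval, Hermite's remainder formula \cite{Trefethen} gives
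\[
|f(x)-\pi(x)|=\Bigl|\frac1{2\pi\mathrm i}\oint_{|z-c|=4\ell}\ \prod_{j=1}^n\frac{x-x_j}{z-x_j}\cdot\frac{f(z)}{z-x}\,\mathrm dz\Bigr|
\le\frac43\Bigl(\frac23\Bigr)^{n}24d\Bigl(1+\frac d{\ell_0}\Bigr)\le\frac\epsilon4 .
\]

A minimizer $\lambda_*$ lies in one of the processed intervals. If that interval is regular, the last estimate shows that its candidate has value at most $f(\lambda_*)+\epsilon/2$. Otherwise its length is $2\ell_0\le\epsilon/2$, and \eqref{eq:onesided} gives the same bound at its right endpoint. Theorem \ref{thm:exact} completes the proof.
\end{proof}

\subsection{Bit Complexity}

\begin{theorem}\label{thm:poly}
Given rational $\Sigma\succeq0$, $W\succ0$, $\rho>0$ and $\epsilon\in(0,1)$, and any $1\le r<d$, one can compute a rational number $F$ and a rational orthogonal projector $XX\T$ of rank $r$ with
\[
\varphi_*\le\varphi(X)\le F\le(1+\epsilon)\varphi_* .
\]
The algorithm is deterministic, and its running time is polynomial in the input length and $\log(1/\epsilon)$.
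\end{theorem}

\begin{proof}
Scale the data so that $\rho=1$ and $\Sigma,W\preceq I/2$. By Lemma \ref{le:dual}, $\varphi_*\ge w_d\ge2^{-\mathrm{poly}}$. It therefore suffices to achieve an additive error $O(\eta)$ in time polynomial in the input length and $\log(1/\eta)$. By Corollary \ref{co:stable}, adding $(\eta/3d)^2I$ to $\Sigma$ raises the objective by at most $\eta$ and does not lower it. So we may assume \eqref{eq:normal}, and we run Algorithm \ref{alg:interp} with tolerance $\eta$.

The polynomials $D_k$ are determinants of matrices of univariate rational polynomials of degree at most $2d$. They can be computed in polynomial time by evaluation and interpolation, and $\tilde Z$ is then obtained by root approximation. All interval endpoints and nodes are rationals of polynomial length.

At a rational $\lambda>w_{r+1}$, the numbers $\gamma_1(\lambda),\dots,\gamma_m(\lambda)$ are positive roots of a rational polynomial of polynomial size. Hence $f(\lambda)$ can be computed to any polynomial number of bits. Interpolation at $n$ equally spaced nodes amplifies errors by at most $2^n$. Values with error $2^{-n}\eta$ thus determine the interpolant within $\eta$. A rational point at which the computed interpolant is within $\eta$ of its minimum is found from the endpoints and the roots of its derivative. Comparing the candidates to accuracy $\eta$, we obtain a rational $\hat\lambda$ with $f(\hat\lambda)\le\varphi_*+O(\eta)$.

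It remains to round $X(\hat\lambda)$. For each distinct value $\gamma$ among the $m$ largest eigenvalues of the rational matrix $T(\hat\lambda)$, compute a basis of $\ker(T(\hat\lambda)-\gamma I)$ that contains an identity submatrix. Its entries are ratios of minors, which are rational polynomials evaluated at $\gamma$. Fraction-free elimination finds them in polynomial time, and they are bounded by $2^{\mathrm{poly}}$. Collect $m$ of these vectors in a matrix $V$, discarding any surplus from the last eigenspace.

Different eigenspaces are $\Sigma$-orthogonal, so $V\T V\succeq V\T\Sigma V\succeq\lambda_{\min}(\Sigma)I$. Rounding $V$ to polynomially many bits therefore gives a rational $\tilde V$ whose range is within $\eta/d$ of that of $V$, measured by the spectral distance of the projectors. We output $XX\T=I-\tilde V(\tilde V\T\tilde V)^{-1}\tilde V\T$. Theorem \ref{thm:exact} and Corollary \ref{co:stable} give $\varphi(X)\le f(\hat\lambda)+O(\eta)$, and we take for $F$ a rational upper bound of this form.
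\end{proof}

\section{Limits of Tractability}\label{sec:hard}

We now change the ground norm, and afterwards return to the surrogate. In the first two subsections $\rho=1$, and $\bP_\circ$ is uniform on the $2d$ points $\pm kd\,Pe_i$. Here $P$ is a rational orthogonal projector, $e_i$ are the coordinate vectors, and $k$ is a positive integer. Thus $\Sigma=M^2P$ with $M=k\sqrt d$.

The following estimate holds for every ground norm. We write $\norm{\cdot}_*$ for the dual norm. The last assertion is the familiar formula for a worst-case standard deviation \cite{BCZ}.

\begin{lemma}\label{le:anynorm}
Let $a=(\tr(Q\Sigma))^{1/2}$ and $b=\max_{\norm v\le1}\norm{Qv}_2$. Then $\max\{a,b\}\le\varphi(X)^{1/2}\le a+b$. If $r=d-1$ and $Q=uu\T$, then $\varphi(X)^{1/2}=(u\T\Sigma u)^{1/2}+\norm u_*$.
\end{lemma}

\begin{proof}
The upper bound is the triangle inequality in $L^2$. For the lower bound, take $\xi=\xi_\circ+\varsigma v$, where $v$ attains $b$ and $\varsigma$ is an independent uniform sign. If $Q=uu\T$, then $b=\norm u_*$, and we may assume that $u\T v=b$. When $a>0$, the choice $\varsigma=u\T\xi_\circ/a$ then attains $a+b$. When $a=0$, the two bounds coincide.
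\end{proof}

Both reductions start from the following problem. Given a nonzero $0$--$1$ matrix $A$ with four ones in each row, decide whether $As=0$ for some sign vector $s$. This is NP-complete: take an instance of one-in-three satisfiability without negations \cite{GJ}, and add one common variable to all clauses. Since $As$ is an integer vector, a no-instance satisfies
\begin{equation}\label{eq:far}
\norm{x-s}_\infty\ge1/4\quad\text{for all }x\in\ker A\text{ and all sign vectors }s .
\end{equation}

\subsection{The $\ell_q$ Ground Norms}

The first reduction follows the usual approach to the hardness of norm maximization \cite{BGKL}.

\begin{theorem}\label{thm:lq}
Fix $q\in[1,\infty]$ with $q\ne2$. Unless $\mathrm P=\mathrm{NP}$, problem \eqref{opt:minmax} with the $\ell_q$ ground norm has no FPTAS.
\end{theorem}

\begin{proof}
Let $A$ have $d$ columns, and let $P$ project onto its row space. Fix $p\in(2,\infty]$. We claim that there is $\omega=c_p/d$, with $c_p>0$ depending only on $p$, such that in a no-instance no vector $x$ satisfies
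\begin{equation}\label{eq:flat}
\norm x_2^2=d,\qquad\norm x_p\le(1+\omega)d^{1/p},\qquad\norm{Px}_2^2\le2d\omega .
\end{equation}
By the power mean inequality, we may assume that $p$ is finite. On $y\ge0$, the function $y^p-1-\frac p2(y^2-1)$ is positive except at $y=1$. There it has a nondegenerate minimum, and at infinity it grows faster than $y^2$. It is therefore at least a constant multiple of $(y-1)^2$. Summing over $y=|x_i|$ shows that \eqref{eq:flat} implies $\sum_i(|x_i|-1)^2=O(d\omega)$. So the sign vector of $x$ is within $O(\sqrt{d\omega})$ of $\ker A$. For small $c_p$ this contradicts \eqref{eq:far}, and the claim follows.

\smallskip
\noindent{\bf Case I}: $q<2$. Let $p$ be the conjugate exponent, and take $r=d-1$ and $k=1$. By Lemma \ref{le:anynorm}, $\varphi^{1/2}=M\norm{Pu}_2+\norm u_p\ge d^{1/p-1/2}$. In a yes-instance, $u=s/\sqrt d$ attains this bound. If some $u$ has value at most $(1+\omega)d^{1/p-1/2}$, then $x=\sqrt d\,u$ satisfies \eqref{eq:flat}. So the two kinds of instance differ in $\varphi_*^{1/2}$ by a factor of at least $1+\omega$.

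\smallskip
\noindent{\bf Case II}: $q>2$. Take $p=q$ and $r=\operatorname{rank}A$. We may assume that $r<d$, as otherwise the answer is no. Put $\kappa=d^{1/2-1/q}$, and choose $M\ge2\kappa/\omega$.

In a no-instance, take $Q=I-P$, so that $a=0$ in Lemma \ref{le:anynorm}. If $b>\kappa/(1+\omega)$, then some $x$ with $\norm x_2^2=d$ has $\norm{Qx}_2>\kappa\norm x_q/(1+\omega)$. Since $\norm{Qx}_2\le\sqrt d\le\kappa\norm x_q$, this $x$ satisfies \eqref{eq:flat}, which is impossible. Hence $\varphi_*^{1/2}\le\kappa/(1+\omega)$.

In a yes-instance, let $As=0$, let $Q$ be any projector of rank $m$, and put $t=\norm{QP}_2$. The projectors $Q$ and $I-P$ have equal rank, so $\norm{Q-(I-P)}_2=t$. Thus $a\ge Mt$ and $b\ge\norm{Qs}_2/\norm s_q\ge\kappa(1-t)$. It follows that $\varphi_*^{1/2}\ge\kappa M/(M+\kappa)\ge\kappa/(1+\omega/2)$.

\smallskip
In both cases the relative gap is of order $1/d$, so an FPTAS would decide the instance.
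\end{proof}

\subsection{A Dichotomy for Block Costs}

Fix any norm $|\cdot|$ on $\R^b$. Divide the features into blocks of size $b$, and use the ground norm $\norm v=(\sum_j|v_j|^2)^{1/2}$. If $|\cdot|^2$ is a rational quadratic form, then Theorem \ref{thm:poly} applies. Any departure from an inner product makes the problem hard.

\begin{theorem}\label{thm:block}
Suppose that $|\cdot|$ is not induced by an inner product. Unless $\mathrm P=\mathrm{NP}$, problem \eqref{opt:minmax} with this ground norm has no FPTAS, even for $r=d-1$.
\end{theorem}

\begin{proof}
All constants below depend only on $|\cdot|$. The dual norm $|\cdot|_*$ is not induced by an inner product either, so it violates the parallelogram law on some plane.

We use an argument of Day \cite{Day} on this plane. Let $\{\chi\le1\}$ be the ellipse of least area containing the unit ball, where $\chi$ is a quadratic form. Then $\chi\le|\cdot|_*^2$. The set of contact points is closed and symmetric, and it contains two linearly independent vectors \cite{John}. It is not the whole boundary. Let $y,z$ be the endpoints of a maximal arc without contact points. They are linearly independent, and $\chi(\alpha y+\beta z)<|\alpha y+\beta z|_*^2$ whenever $\alpha\beta>0$. The parallelogram law for $\chi$ now gives
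\[
N(\alpha,\beta):=|\alpha y+\beta z|_*^2+|\alpha y-\beta z|_*^2-2(\alpha^2+\beta^2)\ge0,
\]
with equality if and only if $\alpha\beta=0$. By compactness, $N\ge\theta$ on $\{\alpha^2+\beta^2\le1,\ |\alpha\beta|\ge1/40\}$ for a constant $\theta>0$.

Let $A$ have $n$ columns. For $(t,x)\in\R\times\ker A$, put $\alpha_i=t+x_i$, $\beta_i=t-x_i$ and $S=\sum_i(\alpha_i^2+\beta_i^2)$. Let $u(t,x)\in\R^{4nb}$ consist of the blocks $\alpha_iy\pm\beta_iz$ and $\beta_iy\pm\alpha_iz$ for $1\le i\le n$. Then
\[
\norm u_2^2=2\bigl(\norm y_2^2+\norm z_2^2\bigr)S,\qquad
\norm u_*^2=4S+\sum_i\bigl(N(\alpha_i,\beta_i)+N(\beta_i,\alpha_i)\bigr).
\]
In a yes-instance, $(t,x)=(1,s)$ gives $\norm u_*^2=4S$.

In a no-instance, every $(t,x)\ne0$ has an index $i$ with
\[
|\alpha_i\beta_i|=|t^2-x_i^2|\ge\tfrac1{20}\max_j(t^2+x_j^2)=\tfrac1{40}\max_j(\alpha_j^2+\beta_j^2).
\]
Indeed, if $\norm x_\infty\ge2|t|$, we take the largest entry of $x$. Otherwise \eqref{eq:far}, applied to $x/|t|$, gives an $i$ with $\bigl||x_i|-|t|\bigr|\ge|t|/4$, and $t^2+x_j^2\le5t^2$ for all $j$. By homogeneity, $\norm u_*^2\ge(4+\theta/n)S$.

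The minimum of $\norm u_*/\norm u_2$ over these vectors therefore equals a constant $c_0$ in a yes-instance, and is at least $c_0+\Omega(1/n)$ in a no-instance. Changing $y$ and $z$ by at most $\eta$ changes $\norm u_2$ and $\norm u_*$ by $O(\eta\sqrt S)$. So a gap of order $1/n$ persists when $y$ and $z$ are rounded to $O(\log n)$ bits. Let $\mathcal V$ be the rational subspace of vectors $u(t,x)$ after rounding, and let $c$ be the minimum ratio on it.

Let $P$ project onto $\mathcal V^\perp$. Choose a constant $L$ with $|\cdot|_*\le L\norm{\cdot}_2$, and take $M\ge2L$. Since $c\le L$, every unit vector $u$ satisfies
\[
\norm u_*\ge c\norm{u-Pu}_2-L\norm{Pu}_2\ge c-2L\norm{Pu}_2 .
\]
By Lemma \ref{le:anynorm}, $\varphi_*^{1/2}=\min_{\norm u_2=1}\{M\norm{Pu}_2+\norm u_*\}=c$.

An FPTAS would thus decide the instance, given the rounded $y$, $z$ and $c_0$. These amount to logarithmically many advice bits, which can be chosen to depend only on the input length. Hence $\mathrm{NP}\subseteq\mathrm P/\log$, and this implies $\mathrm P=\mathrm{NP}$ by a theorem of Karp and Lipton \cite{KL}.
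\end{proof}

\subsection{Hardness of the Surrogate}

\begin{theorem}\label{thm:surrogate}
Unless $\mathrm P=\mathrm{NP}$, there is no FPTAS for minimizing the function $\mathcal J$ in \eqref{eq:surrogate} over $\Odr$, given rational $\Sigma\succ0$, $W\succ0$, $\rho>0$ and $r$.
\end{theorem}

\begin{proof}
Let $A$ be the adjacency matrix of a graph on $n$ vertices. Computing the integer $\tau=\min_{s\in\{\pm1\}^n}s\T As$ is the maximum cut problem, which is NP-hard \cite{GJ}. In this proof, $O$ ranges over the $n\times n$ orthogonal matrices, and $\mathrm O(\cdot)$ hides absolute constants.

\smallskip
\noindent{\bf Step 1}: from signs to orthogonal matrices. Let $D=\Diag(1,\dots,n)$, $M=32n^3$, and
\[
\Phi(O)=\tfrac12M^2\norm{DO-OD}\!{}_{\mathrm F}^2+\one\T OAO\T\one .
\]
Taking $O=\Diag(s)$ gives $\min\Phi\le\tau$. The second term has modulus at most $n^2$, so $\norm{DO-OD}_{\mathrm F}\le2n/M$ at a minimizer. This bounds the off-diagonal part of $O$, and hence $O$ is within $4n/M$ of some $\Diag(s)$. The second term then differs from $s\T As$ by at most $8n^3/M$. Thus $\tau-1/4\le\min\Phi\le\tau$.

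\smallskip
\noindent{\bf Step 2}: from orthogonal matrices to subspaces. Take $d=2n+1$ and $m=n+1$. For a small $\delta>0$, define
\begin{gather*}
L_1=I+\delta MD,\qquad L_2=I+\delta\one\one\T,\qquad L=\Diag(L_1,L_2,1),\\
C=L^{-1}\Diag(-A,MD,0)L^{-1},\qquad B=L^{-1}\Diag(I,-I,0)L^{-1}.
\end{gather*}
Then $\norm C_2\le Mn$ and $\norm B_2\le1$. Let $Q_O$ project onto $\mathcal S_O=\{(L_1x,L_2Ox,t)\mid x\in\R^n,\ t\in\R\}$. The quadratic form of $B$ vanishes on $\mathcal S_O$. A first-order expansion in $\delta$ gives
\begin{align*}
\tr(Q_OC)&=\tr\bigl((L_1^2+O\T L_2^2O)^{-1}(MO\T DO-A)\bigr)\\
&=\tfrac12\tr(MD-A)-\tfrac\delta2\tr\bigl((MD+O\T\one\one\T O)(MO\T DO-A)\bigr)+\mathrm O(\delta^2M^3n^4)\\
&=c_0+\tfrac\delta2\Phi(O)+\mathrm O(\delta^2M^3n^4).
\end{align*}
Here $c_0$ is an explicit rational that does not depend on $O$, and we used $\norm{DO-OD}_{\mathrm F}^2=2\tr D^2-2\tr(DO\T DO)$. Choose $1/\delta$ polynomial in $n$, large enough that $I\preceq L\preceq2I$ and the remainder is at most $\delta/100$. Then $\beta:=\min_O\tr(Q_OC)$ is within $\delta/8+\delta/100$ of $c_0+\delta\tau/2$.

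\smallskip
\noindent{\bf Step 3}: an error bound. We claim that, for small $\omega$, the inequality $\norm{U\T BU}_2\le\omega$ implies $\norm{Q-Q_O}_2=\mathrm O(\sqrt\omega)$ for some $O$. Let $V$ be an orthonormal basis of the range of $L^{-1}U$. Split its rows into blocks $V_1,V_2\in\R^{n\times(n+1)}$ and a last row. Then $\norm{V_1\T V_1-V_2\T V_2}_2\le4\omega$.

After rotating the columns, we may assume that the last column of $V_1$ is zero. The last column of $V_2$ then has norm at most $2\sqrt\omega$, so the last column of $V$ is within $\mathrm O(\sqrt\omega)$ of $\pm e_d$. By orthogonality, the rest of the last row has norm $\mathrm O(\sqrt\omega)$. The first $n$ columns $V_i'$ of $V_i$ therefore satisfy $V_i'^{\top}V_i'=I/2+\mathrm O(\omega)$ for $i=1,2$. By polar decomposition, $V_i'=O_i/\sqrt2+\mathrm O(\omega)$ with $O_i$ orthogonal. The claim follows with $O=O_2O_1\T$, since $I\preceq L\preceq2I$.

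\smallskip
\noindent{\bf Step 4}: the instance. For a large integer $K$, put $c_1=K+Mn+1$ and
\[
\Sigma=C+KB+c_1I,\qquad W=4I-B,\qquad\rho=\bigl\lceil5K^2\sqrt{2mc_1}\,\bigr\rceil .
\]
Both matrices are positive definite. The subspaces $\mathcal S_O$ show that $\mathcal J_*:=\min\mathcal J\le2\rho+(\beta+mc_1)^{1/2}$.

Every $m$-dimensional subspace contains a nonzero vector whose first $n$ coordinates vanish. The form of $B$ is nonpositive at such a vector, so $h=\lambda_{\max}(U\T WU)$ always lies in $[4,5]$. At a minimizer of $\mathcal J$, the upper bound on $\mathcal J_*$ thus implies
\[
\tr(QC)+K\tr(QB)\le\beta,\qquad-\lambda_{\min}(U\T BU)=h-4\le5\sqrt{2mc_1}/\rho\le K^{-2}.
\]
The first inequality gives $\tr(U\T BU)\le2mMn/K$. Together they give $\norm{U\T BU}_2\le\omega:=3mMn/K$. By Step 3,
\[
\tr(Q\Sigma)\ge\beta+mc_1-\mathrm O(dMn\sqrt\omega)-m/K\ge\beta+mc_1-\delta/100
\]
for a suitable $K$ polynomial in $n$.

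Consequently, $(\mathcal J_*-2\rho)^2-mc_1$ is within $\delta/6$ of $c_0+\delta\tau/2$. The numbers $\mathcal J_*$, $\rho$ and $1/\delta$ are polynomially bounded in $n$. An approximation of $\mathcal J_*$ with inverse polynomial relative error therefore determines the integer $\tau$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

For every quadratic transport cost, type-$2$ Wasserstein robust PCA reduces to a one-parameter family of generalized eigenvalue problems, and it can be solved globally in polynomial time. The anisotropic model of \cite{XWY} can therefore be used as it stands. Replacing it by the surrogate \eqref{eq:surrogate} makes the worst-case complexity higher. Within the two families of ground norms in Section \ref{sec:hard}, the quadratic costs are the only tractable ones unless $\mathrm P=\mathrm{NP}$.

Our global guarantees concern the model without a regularizer. Lemma \ref{le:dual} still applies when a term such as $\norm X_1$ is added, as in \cite{WLC}, but Theorem \ref{thm:exact} does not. We have also not tested the algorithms numerically, and we do not know whether the factor $d^2$ in Theorem \ref{thm:interp} can be reduced.

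\end{document}
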